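\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Bl}{Bl}

\title{Building Sets and the Contractions of Wonderful Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The wonderful compactifications of an arrangement lie between the ambient variety and the blow-up of every member of the arrangement. We classify all $\QQ$-factorial varieties in this position, for every arrangement of subvarieties and in every characteristic. They are indexed by \emph{weak building sets}, which are defined by rank inequalities and form a supersolvable convex geometry. Each of these varieties is locally factorial and terminal, and the smooth ones are exactly the wonderful ones. As applications, we prove a converse to the theorem of De Concini and Procesi, determine all factorizations of a wonderful compactification into smooth blow-ups, and characterize nested set fans for arbitrary matroids.
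\end{abstract}

\maketitle

\section{Introduction}

De Concini and Procesi \cite{DP} showed that blowing up the members of a \emph{building set} turns a subspace arrangement into a normal crossings divisor in a smooth variety. MacPherson-Procesi \cite{MP} and Li \cite{Li} extended the construction beyond linear subspaces, and Feichtner-Kozlov \cite{FK} isolated its combinatorics. Backman-Danner \cite{BD} studied all building sets of a meet-semilattice at once and proved that they form a supersolvable convex geometry.

These works start with a building set and produce a variety. We go in the opposite direction. Let $X$ be a smooth variety with an arrangement of subvarieties, and let $Y\to X$ be the maximum wonderful compactification, in which every member is blown up. We call a normal variety $Z$ with birational morphisms $Y\to Z\to X$ a \emph{model}. Do building sets account for all smooth models? What are the $\QQ$-factorial models, that is, those on which every Weil divisor has a Cartier multiple?

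It is not clear in advance that the answers are combinatorial. For a collection of lines through the origin of $\mathbb{A}^3$, the fiber of $Y$ over the origin is the blow-up of $\PP^2$ at an arbitrary finite set, and the contractions of that surface depend on the position of the points.

We answer both questions in Theorem \ref{main}. Call a set $B$ of members of codimension at least two a \emph{weak building set} if
\[
\sum_{G}(\operatorname{codim}G-1)<\operatorname{codim}F-1
\]
for every member $F\notin B$ of codimension at least two, where $G$ runs over the inclusion-minimal elements of $B$ containing $F$. We prove that the $\QQ$-factorial models are exactly the normalized blow-ups of the products of ideals $\prod_{G\in B}\cI_G$, for $B$ a weak building set. In particular, a $\QQ$-factorial model is determined by its exceptional divisors, and it is automatically projective over $X$, locally factorial, and terminal. It is smooth if and only if $B$ is a building set for the arrangement which $B$ generates. Singular examples first occur in dimension five. The main step is an intersection number which forces the ideal of a member to be invertible on $Z$ whenever its divisor survives on $Z$.

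We also prove that the weak building sets form a supersolvable convex geometry. It follows that every morphism between $\QQ$-factorial models is a sequence of extremal divisorial contractions, and that every morphism between smooth models is a sequence of smooth blow-ups. The latter property holds for all proper birational morphisms of smooth surfaces, but it fails in general from dimension three on \cite{Sa,Sh}. For a hyperplane arrangement, the convex geometry of Backman-Danner turns out to be the poset of \emph{all} normal crossings models. We finish with a version of this last statement for the Bergman fan of any matroid, realizable or not.

The closest earlier results concern particular arrangements. For the coordinate arrangement the models are toric. There, Postnikov-Reiner-Williams \cite{PRW} describe the simplicial coarsenings of the braid fan by tree posets, and Machacek \cite{Ma} proves strong factorization for them. Moon-Summers-von Albade-Xie \cite{MSVX} study smoothness for the contractions of $\overline{M}_{0,n}$ defined by extremal assignments. Our results apply only to varieties dominated by $Y$. They do not settle Oda's strong factorization conjecture, which Tschinkel-Zhang \cite{TZ} recently proved in dimension three.

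\section{Semilattices and Weak Building Sets}

In this section we define the two families of sets which will index the smooth and the $\QQ$-factorial models.

\begin{defn}
Let $\cL$ be a finite meet-semilattice. A \emph{rank function} on $\cL$ is a strictly increasing map $r:\cL\to\mathbb{Z}$ such that $r(\hat0)=0$ and
\[
r(F\wedge G)+r(F\vee G)\leq r(F)+r(G)
\]
whenever $F\vee G$ exists. Elements $G_1,\ldots,G_k$ with a common upper bound are \emph{independent} if $r(\bigvee_i G_i)=\sum_i r(G_i)$.
\end{defn}

We fix such a pair $(\cL,r)$. Write $\cL^+=\cL\setminus\{\hat0\}$, and let $\cL^{\geq2}$ be the set of elements of rank at least two. For $B\subseteq\cL^+$ and $F\in\cL$, the \emph{factors} of $F$ in $B$ are the elements of $\max B_{\leq F}$, the set of maximal elements of $\{G\in B:G\leq F\}$.

\begin{lem}\label{indep}
If $G_1,\ldots,G_k$ are independent and $H_i\leq G_i$ for each $i$, then $H_1,\ldots,H_k$ are independent. In particular, subfamilies of independent families are independent.
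\end{lem}

\begin{proof}
Let $J\leq\bigvee_iG_i$. Submodularity applied to $J\vee H_i$ and $G_i$ gives $r(J\vee G_i)-r(J\vee H_i)\leq r(G_i)-r(H_i)$. Replacing the $G_i$ by the $H_i$ one at a time, we obtain $r(\bigvee_iH_i)\geq\sum_ir(H_i)$. The reverse inequality always holds.
\end{proof}

\begin{defn}
A set $B\subseteq\cL^+$ is \emph{transverse} if the factors in $B$ of every $F\in\cL$ are independent. We write $\TT(\cL)$ for the collection of transverse subsets of $\cL^{\geq2}$.
\end{defn}

Transverse sets are the building sets in the sense of Li \cite{Li}: we do not ask that $B$ generate all of $\cL$. If $\cL$ is the lattice of flats of a simple matroid $M$, then $B$ is a building set in the sense of \cite{FK,BD} when each restriction $M|F$ is the direct sum of the restrictions to the factors of $F$. Hence the collection $\BB(\cL)$ of these building sets consists of the transverse sets which contain every atom.

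\begin{defn}
For $B\subseteq\cL^{\geq2}$ and $F\in\cL^{\geq2}$, set
\[
s_B(F)=\sum_{G\in\max B_{\leq F}}(r(G)-1),\qquad \delta_B(F)=r(F)-1-s_B(F).
\]
We call $B$ a \emph{weak building set} if $\delta_B(F)>0$ for all $F\in\cL^{\geq2}\setminus B$. We write $\WW(\cL)$ for the collection of weak building sets.
\end{defn}

If $F\in B$ then $\delta_B(F)=0$. So a weak building set satisfies $s_B(F)\leq r(F)-1$ for every $F\in\cL^{\geq2}$.

\begin{prop}\label{basic}
We have $\TT(\cL)\subseteq\WW(\cL)$. If $B\in\WW(\cL)$ and $G_1,G_2$ are distinct factors of $F$ in $B$, then $G_1\wedge G_2=\hat0$. Consequently, each element of $B_{\leq F}$ lies below exactly one factor of $F$.
\end{prop}

\begin{proof}
Let $B\in\TT(\cL)$, and let $F\in\cL^{\geq2}\setminus B$ have $k$ factors. If $k\geq2$, then $s_B(F)\leq r(F)-k<r(F)-1$. If $k=1$, the factor has smaller rank than $F$, and if $k=0$ then $s_B(F)=0$. In each case $\delta_B(F)>0$.

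For the second claim, let $J=G_1\vee G_2$. Then $J\notin B$, and $G_1,G_2$ are factors of $J$. Therefore
\[
r(J)+r(G_1\wedge G_2)-2\leq r(G_1)+r(G_2)-2\leq s_B(J)\leq r(J)-2,
\]
which gives $r(G_1\wedge G_2)=0$.
\end{proof}

In the Boolean lattice, pairwise disjoint sets are independent, so $\WW(\cL)=\TT(\cL)$. In general the inclusion is strict.

\begin{ex}\label{three}
Let $V\subset\mathbb{A}^6$ be the hyperplane $u_1+u_2+u_3=0$, in coordinates $u_1,v_1,u_2,v_2,u_3,v_3$. Let $G_i\subset V$ be the subspace $u_i=v_i=0$, and let $\cL$ be the lattice of intersections of the $G_i$, ordered by reverse inclusion and ranked by codimension. Each $G_i$ has rank $2$, the join of any two has rank $4$, and the join of all three has rank $5$. So $\{G_1,G_2,G_3\}$ is a weak building set which is not transverse. The same configuration occurs in the partition lattice, with the blocks $123$, $345$ and $561$.
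\end{ex}

\section{Convex Geometries}

In this section we show that both families are supersolvable convex geometries, and we compute the closure operator for weak building sets. Removing a least element of a difference is the strategy used for building sets in \cite{FM} and \cite[Section 3]{BD}.

\begin{defn}\cite{Ar,BD}
A collection $\mathbb{S}$ of subsets of a finite totally ordered set is a \emph{supersolvable convex geometry} if it contains the whole set and, whenever $A,B\in\mathbb{S}$ and $A\not\subseteq B$, removing the least element of $A\setminus B$ from $A$ gives an element of $\mathbb{S}$.
\end{defn}

By repeated removal, such a collection is closed under intersection. Moreover, any two members $B\subseteq A$ are joined by a chain in $\mathbb{S}$ which adds one element at a time.

\begin{thm}\label{convex}
Both $\WW(\cL)$ and $\TT(\cL)$ are supersolvable convex geometries on $\cL^{\geq2}$, with respect to every linear extension of $\cL$.
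\end{thm}

\begin{proof}
The set $\cL^{\geq2}$ lies in both collections. Let $A\not\subseteq B$ belong to one of them, let $P$ be the least element of $A\setminus B$, and put $A'=A\setminus\{P\}$.

We first check the defining condition for $A'$ at $P$. Let $G_1,\ldots,G_k<P$ be the factors of $P$ in $B$. By the choice of $P$ we have $A'_{\leq P}\subseteq B$, so we may assign each factor of $P$ in $A'$ to one $G_i$ above it. The elements assigned to $G_i$ are factors of $G_i$ in $A$. For weak building sets this gives
\[
s_{A'}(P)\leq\sum_is_A(G_i)\leq\sum_i(r(G_i)-1)=s_B(P)<r(P)-1.
\]
For transverse sets, the elements assigned to $G_i$ are independent, and their join $H_i$ lies below $G_i$. The $H_i$ are independent by Lemma \ref{indep}. Hence the factors of $P$ in $A'$ are independent.

Now let $F\neq P$. If $P$ is not a factor of $F$ in $A$, then $F$ has the same factors in $A$ and $A'$. Otherwise, its factors in $A'$ are obtained by replacing $P$ with some of the factors of $P$ in $A'$. By the previous paragraph and Lemma \ref{indep}, this gives $s_{A'}(F)\leq s_A(F)$ for weak building sets, and it preserves independence for transverse sets.
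\end{proof}

For $S\subseteq\cL^{\geq2}$, let $\sigma(S)$ denote the smallest weak building set containing $S$.

\begin{prop}\label{closure}
Construct $B$ by running through $\cL^{\geq2}$ along a linear extension, and including $F$ exactly when
\[
F\in S\qquad\text{or}\qquad\sum_{G\in\max B_{<F}}(r(G)-1)\geq r(F)-1.
\]
Then $B=\sigma(S)$.
\end{prop}

\begin{proof}
By construction $B$ is a weak building set containing $S$, so $\sigma(S)\subseteq B$. Suppose that $B\setminus\sigma(S)$ has a least element $P$. Then $P\notin S$, and $B\setminus\{P\}$ is a weak building set by Theorem \ref{convex}. So $P$ satisfies neither condition for inclusion, a contradiction.
\end{proof}

\section{Models of an Arrangement}

In this section we attach a model to every set of members of an arrangement, and we show that $\sigma$ computes its exceptional divisors. We work over an algebraically closed field of any characteristic. Varieties are integral and separated, and $\PP(V)$ is the space of lines in $V$.

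\begin{defn}
An \emph{arrangement} in a smooth variety $X$ is a finite set of smooth closed subvarieties of positive codimension, called its \emph{members}, such that the scheme-theoretic intersection of any two members is empty or a member.\footnote{Li \cite{Li} calls this a simple arrangement. The intersections of finitely many linear subspaces form one, as do the polydiagonals in a power of a smooth variety.}
\end{defn}

Let $\cL$ consist of the members together with $\hat0=X$, ordered by reverse inclusion, and let $r$ be the codimension. Write $\cI_G$ for the ideal sheaf of $G$, and $N_{G,x}$ for its normal space at $x\in G$. For $x\in F\cap G$ we have
\begin{equation}\label{conormal}
N^*_{F\vee G,x}=N^*_{F,x}+N^*_{G,x},\qquad N^*_{F\wedge G,x}\subseteq N^*_{F,x}\cap N^*_{G,x},
\end{equation}
so $r$ is a rank function. Let $U_F\subseteq X$ be the complement of the members $G\not\leq F$, and put $F^\circ=F\cap U_F$. The members through a point of $F^\circ$ are exactly those $G\leq F$.

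\begin{thm}\label{li}\cite[Theorems 1.2 and 1.3]{Li}
Let $B\subseteq\cL^+$ be transverse. Then the blow-up of $X$ along $\prod_{G\in B}\cI_G$ is smooth, and the preimage of $\bigcup_{G\in B}G$ is a simple normal crossings divisor. Suppose that $B$ is ordered so that every initial segment is transverse. Then this variety is obtained by blowing up the transforms of the elements of $B$ in that order, and each center is smooth.
\end{thm}

This variety is the \emph{wonderful compactification} associated to $B$. For arbitrary $S\subseteq\cL^{\geq2}$, let $X_S$ be the normalized blow-up of $X$ along $\prod_{G\in S}\cI_G$. Equivalently, $X_S$ is the normalization of the component dominating $X$ in the fiber product of the blow-ups $\Bl_GX$, $G\in S$.

Let $\pi:Y\to X$ be the wonderful compactification associated to $\cL^{\geq2}$. Applying Theorem \ref{li} in order of decreasing rank, we see that $\pi$ has one exceptional prime divisor $E_F$ for each $F\in\cL^{\geq2}$. Its valuation is the order of vanishing along $F$. Hence
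\[
\cI_G\cO_Y=\cO_Y(-D_G),\quad\text{where}\quad D_G=\sum_{F\geq G}E_F,\qquad\text{and}\qquad K_Y=\pi^*K_X+\sum_F(r(F)-1)E_F.
\]

\begin{defn}
A \emph{model} is a normal variety $Z$ with birational morphisms $f:Y\to Z$ and $g:Z\to X$ such that $g\circ f=\pi$. We identify models which are isomorphic over $X$. A model $Z$ \emph{dominates} $Z'$ if there is a morphism $Z\to Z'$ over $X$. We write
\[
B(Z)=\{F\in\cL^{\geq2}:f(E_F)\text{ is a divisor}\}.
\]
\end{defn}

The maps $f$ and $g$ are proper, but we do not assume that $g$ is projective. The exceptional prime divisors of $g$ are the $\overline{E}_F=f(E_F)$ with $F\in B(Z)$. Each $X_S$ is a model.

For $F\in\cL^{\geq2}$ and $x\in F$, the linear projections $N_{F,x}\to N_{G,x}$ define a rational map
\[
\rho_{S,F,x}:\PP(N_{F,x})\dashrightarrow\prod_{G\in S_{\leq F}}\PP(N_{G,x}).
\]
It is determined by its components at the factors of $F$ in $S$, so its image has dimension at most $s_S(F)$.

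\begin{lem}\label{fiber}
Let $F\in\cL^{\geq2}$ and $x\in F^\circ$. The fiber $Y_x=\pi^{-1}(x)$ is an irreducible subset of $E_F$ of dimension $r(F)-1$. For every $S\subseteq\cL^{\geq2}$, its image in $\prod_{G\in S_{\leq F}}\PP(N_{G,x})$ is the closure of the image of $\rho_{S,F,x}$. In particular, the fiber of $X_S$ over $x$ has the same dimension as that image.
\end{lem}

\begin{proof}
Since $\pi^{-1}(F)$ is the support of $D_F$ and $x\in F^\circ$, the set $Y_x$ is a fiber of $E_F\to F$. So each of its components has dimension at least $r(F)-1$.

A point $y\in Y_x$ is determined by its images in the blow-ups $\Bl_GX$. These are lines $\ell_G\subseteq N_{G,x}$, one for each $G\leq F$ in $\cL^{\geq2}$. If $G\leq G'$, the inclusion $\cI_G\subseteq\cI_{G'}$ induces a map $\cO_Y(-D_G)\to\cO_Y(-D_{G'})$. Taking fibers at $y$ and dualizing shows that $N_{G',x}\to N_{G,x}$ sends $\ell_{G'}$ into $\ell_G$.

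We attach to $y$ a chain $F=F_0>\cdots>F_m$. Given $F_j$, consider the elements $G\leq F_j$ of $\cL^{\geq2}$ for which $\ell_{F_j}$ maps to zero in $N_{G,x}$. By \eqref{conormal} they are closed under joins. If there are any, let $F_{j+1}$ be the largest. Otherwise set $m=j$ and $F_{m+1}=\hat0$.

Each $\ell_G$ is the image of $\ell_{F_j}$, where $j$ is the last index with $G\leq F_j$. So the points with a given chain form a constructible set which injects into
\[
\prod_{j=0}^m\PP\big(\ker(N_{F_j,x}\to N_{F_{j+1},x})\big).
\]
This product has dimension $r(F)-1-m$. Therefore the open set where $m=0$ is dense in $Y_x$. It injects into $\PP(N_{F,x})$, which has dimension $r(F)-1$, so $Y_x$ is irreducible and dominates $\PP(N_{F,x})$. On this open set every $\ell_G$ is the projection of $\ell_F$, which identifies the image of $Y_x$. The last claim holds because $Y\to X_S$ is surjective and normalization is finite.
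\end{proof}

The next lemma is a known form of the dragon marriage condition; compare \cite{Po,BL,BES}. We use Rado's theorem \cite{Ra}: one can choose linearly independent vectors, one from each subspace in a list, provided that any $t$ subspaces in the list span a space of dimension at least $t$.

\begin{lem}\label{rado}
Let $W_1,\ldots,W_k\subseteq V^*$ be subspaces. Suppose that integers $a_i\geq0$ satisfy $\sum_ia_i=\dim V-1$ and
\[
\sum_{i\in I}a_i<\dim\sum_{i\in I}W_i\quad\text{for every nonempty }I.
\]
Then $\PP(V)\dashrightarrow\prod_i\PP(W_i^*)$ is generically finite onto its image.
\end{lem}

\begin{proof}
For each $j$, Rado's theorem applies to the list with $a_i$ copies of each $W_i$ and one further copy of $W_j$. Hence a general choice of $a_i$ forms from each $W_i$ gives $\dim V-1$ independent forms whose span contains no $W_j$. They cut out a single point $p\in\PP(V)$, and the map is defined at $p$. They also vanish at any point with the same image as $p$. So the fiber through $p$ is a point.
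\end{proof}

For linear subspaces, the following proposition is closely related to the description by Conca-Tsakiris \cite{CT} of the associated primes of a product of linear ideals.

\begin{prop}\label{divisors}
For every $S\subseteq\cL^{\geq2}$ we have $B(X_S)=\sigma(S)$.
\end{prop}

\begin{proof}
Put $B=\sigma(S)$. By Lemma \ref{fiber}, we have $F\in B(X_S)$ exactly when $\rho_{S,F,x}$ is generically finite for general $x\in F$. If $F\notin B$, then $\rho_{S,F,x}$ factors through $\rho_{B,F,x}$, whose image has dimension at most $s_B(F)<r(F)-1$. So $F\notin B(X_S)$.

For $F\in B$, we prove by induction on $r(F)$ that $\rho_{S,F,x}$ is generically finite for every $x\in F$. This is clear if $F\in S$. Otherwise let $\{G_1,\ldots,G_k\}=\max B_{<F}$. By Proposition \ref{closure}, there are integers $0\leq a_i\leq r(G_i)-1$ with sum $r(F)-1$.

Let $I$ be nonempty and $J=\bigvee_{i\in I}G_i$. If $J<F$, then the $G_i$ with $i\in I$ are factors of $J$ in $B$, so
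\[
\sum_{i\in I}a_i\leq s_B(J)<r(J).
\]
If $J=F$, then $\sum_{i\in I}a_i<r(J)$ as well. By \eqref{conormal} and Lemma \ref{rado}, the function field of $\PP(N_{F,x})$ is algebraic over the subfield generated by the function fields of the $\PP(N_{G_i,x})$. By induction, each of these is algebraic over the function field of the image of $\rho_{S,G_i,x}$. Those fields are contained in the function field of the image of $\rho_{S,F,x}$, which completes the induction.
\end{proof}

\begin{prop}\label{factorial}
Let $B\in\WW(\cL)$, and let $f:Y\to X_B$ be the natural map. Then $X_B$ is locally factorial, and
\[
K_Y=f^*K_{X_B}+\sum_F\delta_B(F)E_F.
\]
In particular, $X_B$ has terminal singularities.
\end{prop}

\begin{proof}
By Proposition \ref{divisors}, the exceptional prime divisors of $X_B\to X$ are the $\overline{E}_G$ with $G\in B$. For $G\in B$, the invertible ideal $\cI_G\cO_{X_B}$ defines the Cartier divisor
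\[
\overline{D}_G=\sum_{G'\in B,\ G'\geq G}\overline{E}_{G'}.
\]
This system is unitriangular, so every $\overline{E}_G$ is Cartier. Any other prime divisor differs from the pullback of a divisor on $X$ by an integer combination of the $\overline{E}_G$. So every Weil divisor is Cartier.

The equations $f^*\overline{D}_G=D_G$ determine the divisors $f^*\overline{E}_G$. By the last claim of Proposition \ref{basic}, their solution is
\begin{equation}\label{pullback}
f^*\overline{E}_G=\sum_{F:\ G\in\max B_{\leq F}}E_F.
\end{equation}
The relative canonical divisor of $X_B\to X$ is $\sum_{G\in B}(r(G)-1)\overline{E}_G$, and the formula follows. Finally, $Y$ is smooth and $\delta_B(F)>0$ for every divisor $E_F$ contracted by $f$, so $X_B$ is terminal.
\end{proof}

\section{Classification of Models}

In this section we prove that the models of Proposition \ref{factorial} are the only $\QQ$-factorial ones, and we decide which of them are smooth.

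\begin{thm}\label{main}
Let $\cL$ be the semilattice of an arrangement in a smooth variety $X$.
\begin{enumerate}
\item\label{m1} The maps $B\mapsto X_B$ and $Z\mapsto B(Z)$ are inverse isomorphisms between $\WW(\cL)$, ordered by inclusion, and the set of $\QQ$-factorial models, ordered by domination. Every $\QQ$-factorial model is projective over $X$, locally factorial, and terminal.
\item\label{m2} For $B\in\WW(\cL)$, the model $X_B$ is smooth if and only if $B\in\TT(\cL)$. Thus the smooth models are exactly the wonderful compactifications.
\item\label{m3} Suppose that $\cL$ is the lattice of flats of a central hyperplane arrangement in a vector space $X$. A model is smooth, with the preimage of the hyperplanes a simple normal crossings divisor, if and only if it is the wonderful compactification associated to an element of $\BB(\cL)$. This building set is unique.
\end{enumerate}
\end{thm}

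Together with Theorem \ref{convex}, this controls all morphisms between such models.

\begin{cor}\label{factor}
Every morphism over $X$ between $\QQ$-factorial models is a composition of $K$-negative extremal divisorial contractions. For $B\subseteq B'$ in $\TT(\cL)$, the morphism $X_{B'}\to X_B$ is a composition of blow-ups along smooth subvarieties of codimension at least two. Its factorizations of this kind correspond bijectively to the maximal chains from $B$ to $B'$ in $\TT(\cL)$.
\end{cor}

\begin{proof}
For the first claim, Theorem \ref{convex} reduces us to $h:X_{B\cup\{F\}}\to X_B$, where both sets are weak building sets and $F\notin B$. Both varieties are locally factorial and $h$ contracts only the divisor $\overline{E}_F$, so the relative Picard number is one. The map $h$ is the normalized blow-up of $\cI_F\cO_{X_B}$, so $-\overline{D}_F$ is $h$-ample. By \eqref{pullback}, the divisors $\overline{E}_G$ with $G>F$ are pulled back from $X_B$. Hence $-\overline{E}_F$ is $h$-ample. The relative canonical divisor is $\delta_B(F)\overline{E}_F$, and $\delta_B(F)>0$.

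A maximal chain from $B$ to $B'$ in $\TT(\cL)$ adds one element at a time, and it extends to such a chain starting at $\emptyset$. Theorem \ref{li} turns it into a factorization. Conversely, the varieties in any factorization are smooth models, and each has one more exceptional divisor than the previous one. By Theorem \ref{main} they come from a maximal chain.
\end{proof}

In particular, every way of constructing a wonderful compactification from $X$ by smooth blow-ups is one of those in Theorem \ref{li}.

\begin{cor}\label{minimal}
Let $Z$ be a model which is projective over $X$. Among the $\QQ$-factorial models dominating $Z$, there is one which is dominated by all the others. The same holds for smooth models.
\end{cor}

\begin{proof}
Let $A$ be a Cartier divisor on $Z$ which is ample over $X$. There is a unique expression $f^*A=\pi^*A_0+\sum_Fy_FD_F$. Put $S=\{F:y_F\neq0\}$, and let $B\in\WW(\cL)$.

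If $X_B$ dominates $Z$, then $f^*A$ is pulled back from $X_B$, so $S\subseteq B$ by uniqueness. If $S\subseteq B$, then $f^*A$ is pulled back from $X_B$, so $f$ contracts the fibers of $Y\to X_B$. By the rigidity lemma \cite[Lemma 1.15]{De}, $X_B$ then dominates $Z$. The required models therefore correspond to the closures of $S$ in $\WW(\cL)$ and in $\TT(\cL)$.
\end{proof}

The proof of Theorem \ref{main} rests on two lemmas. The first is where $\QQ$-factoriality is used.

\begin{lem}\label{descent}
If $Z$ is a $\QQ$-factorial model and $G\in B(Z)$, then $\cI_G\cO_Z$ is invertible.
\end{lem}

\begin{proof}
The divisor $f_*D_G$ is effective, $\QQ$-Cartier, and supported over $G$. Hence
\[
\Delta:=f^*f_*D_G=\sum_{F\geq G}m_FE_F
\]
for rational numbers $m_F\geq0$, and $m_F=1$ whenever $F\in B(Z)$. We claim that $\Delta=D_G$.

Suppose not, and choose a minimal $F$ with $m:=m_F\neq1$. Then $F\notin B(Z)$, and so $F>G$. Put
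\[
b=1-m,\qquad c=r(G)-1,\qquad d=r(F)-1,
\]
so that $b\neq0$ and $c<d$. Over $U_F$ we have $E_F=D_F$, and by minimality $\Delta=D_G-bD_F$ there. Let $x\in F^\circ$ be general, and give $Y_x$ its reduced structure. Since $f$ contracts $E_F$, we have $\dim f(Y_x)<d$. As $\Delta$ is pulled back from $Z$, it follows that
\begin{equation}\label{zero}
\Delta^d\cdot Y_x=0.
\end{equation}

We now compute this number directly. The restrictions $\alpha$ of $-D_F$ and $\beta$ of $-D_G$ to $Y_x$ are the pullbacks of the hyperplane classes of $\PP(N_{F,x})=\PP^d$ and $\PP(N_{G,x})=\PP^c$. By Lemma \ref{fiber}, $Y_x$ maps with some degree $e>0$ onto the graph of the linear projection $\PP^d\dashrightarrow\PP^c$. So $\alpha^{d-a}\beta^a$ equals $e$ for $a\leq c$ and vanishes for $a>c$. Thus
\[
\Delta^d\cdot Y_x=(b\alpha-\beta)^d=e\,b^{d-c}\sum_{a=0}^c(-1)^a\binom{d}{a}b^{c-a}.
\]
The sum on the right is the coefficient of $t^c$ in
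\[
\frac{(1-t)^d}{1-bt}=\frac{(1-t)^d}{(1-t)+mt}=\sum_{j\geq0}(-mt)^j(1-t)^{d-1-j}.
\]
Therefore
\[
\Delta^d\cdot Y_x=(-1)^c\,e\,b^{d-c}\sum_{j=0}^c\binom{d-1-j}{c-j}m^j.
\]
Since $m\geq0$ and $c\leq d-1$, every term of this sum is nonnegative and the term $j=0$ is positive. This contradicts \eqref{zero}, and the claim follows.

So $D_G$ has degree zero on every curve contracted by $f$. The divisor $-D_G$ is the pullback of a relatively ample divisor on $\Bl_GX$, and the fibers of $f$ are connected and projective. Hence $Y\to\Bl_GX$ is constant on these fibers. By the rigidity lemma it factors through $Z$.
\end{proof}

\begin{lem}\label{product}
Let $B\in\WW(\cL)$, and let $F\in\cL^{\geq2}$ have factors $G_1,\ldots,G_k$ in $B$, with $k\geq1$. Suppose that each $B_i=B_{\leq G_i}$ is transverse.
\begin{enumerate}
\item\label{p1} Over $U_F$, the model $X_B$ is the scheme-theoretic fiber product $X_{B_1}\times_X\cdots\times_XX_{B_k}$.
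\item\label{p2} Given $x\in F^\circ$ and covectors $\lambda_i\in N^*_{G_i,x}$, there is a point $z=(z_1,\ldots,z_k)$ of $X_B$ over $x$ such that each $\lambda_i$ pulls back to zero in $T^*_{z_i}X_{B_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $U_F$. Let $n=\dim X$, and let $P$ be the fiber product. Each $X_{B_i}$ is smooth by Theorem \ref{li}. So $P$ is locally cut out by $(k-1)n$ equations in a smooth variety of dimension $kn$, and its components have dimension at least $n$.

By Proposition \ref{basic}, the sets $B_i$ partition $B_{\leq F}$, and elements of different parts are incomparable. Hence $\sum_is_{B_i}(J)=s_B(J)$ for every $J\leq F$ in $\cL^{\geq2}$. If $J\notin B$, then Lemma \ref{fiber} shows that the part of $P$ over $J^\circ$ has dimension at most
\[
n-r(J)+s_B(J)=n-1-\delta_B(J)\leq n-2.
\]
Every remaining point of $U_F$ lies in $J^\circ$ for some $J\in B$, or lies on no member of rank at least two. Near such a point, all but at most one of the maps $X_{B_i}\to X$ are isomorphisms, so there $P$ coincides with one of the $X_{B_i}$.

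It follows that $P$ is irreducible, birational to $X$, and smooth in codimension one. It is a local complete intersection, so it is normal by Serre's criterion. It is also finite over the fiber product of the $\Bl_GX$ with $G\in B_{\leq F}$. This proves (\ref{p1}).

For (\ref{p2}), choose a line $\ell_i\subseteq N_{G_i,x}$ on which $\lambda_i$ vanishes. This is possible because $r(G_i)\geq2$. Write $\lambda_i=du$ for a local section $u$ of $\cI_{G_i}$. Near the point $\ell_i\in\Bl_{G_i}X$, the function $u$ is the product of an equation for the exceptional divisor and a function vanishing at $\ell_i$. So $\lambda_i$ pulls back to zero there. Let $z_i$ be any preimage of $\ell_i$ under the surjection $X_{B_i}\to\Bl_{G_i}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(\ref{m1}): For $B\in\WW(\cL)$, Propositions \ref{divisors} and \ref{factorial} show that $B(X_B)=B$ and that $X_B$ is locally factorial and terminal. It is projective over $X$ by construction.

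Conversely, let $Z$ be a $\QQ$-factorial model and put $B=B(Z)$. Lemma \ref{descent} gives a proper birational morphism $h:Z\to X_B$. Therefore
\[
B\subseteq\sigma(B)=B(X_B)\subseteq B(Z)=B.
\]
So $B\in\WW(\cL)$, and $h$ contracts no divisor. The exceptional locus of a birational morphism to a locally factorial variety has pure codimension one \cite[1.40]{De}. Hence $h$ is an isomorphism. Both bijections clearly preserve the orders.

(\ref{m2}): If $B$ is transverse, then $X_B$ is smooth by Theorem \ref{li}. Otherwise choose a minimal $F$ whose factors $G_1,\ldots,G_k$ are dependent. Then $k\geq2$, so $G_i<F$ for each $i$. The factors of any $J$ in $B_i=B_{\leq G_i}$ are the factors of $J\wedge G_i$ in $B$. By minimality each $B_i$ is transverse, and Lemma \ref{product} applies.

Let $x\in F^\circ$. By \eqref{conormal}, there are $\lambda_i\in N^*_{G_i,x}$, not all zero, with $\sum_i\lambda_i=0$. Choose $z$ as in Lemma \ref{product}. The cotangent space of the fiber product at $z$ is the cokernel of the pullback map
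\[
\Big\{(\mu_1,\ldots,\mu_k)\in(T_x^*X)^k:\sum_i\mu_i=0\Big\}\longrightarrow\bigoplus_iT^*_{z_i}X_{B_i}.
\]
With $n=\dim X$, the source has dimension $(k-1)n$ and the target has dimension $kn$. The kernel contains $(\lambda_1,\ldots,\lambda_k)\neq0$. So the cokernel has dimension greater than $n$, and $X_B$ is singular at $z$.

(\ref{m3}): One direction is Theorem \ref{li}. For the other, the model is $X_B$ for a unique $B\in\TT(\cL)$, by (\ref{m1}) and (\ref{m2}). Let $A$ be the set of atoms. Their ideals are invertible on $X$, and every element of $\BB(\cL)$ contains $A$. So it suffices to show that $B\cup A$ is transverse.

Suppose that the factors of some $F$ in $B\cup A$ are dependent. They consist of the factors $G_1,\ldots,G_k$ of $F$ in $B$ and of the atoms $H_1,\ldots,H_l\leq F$ which lie below no $G_i$. Let $h_j$ be a linear form defining $H_j$, and let $x\in F^\circ$. There is a nontrivial relation
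\[
\sum_i\lambda_i+\sum_jc_j\,dh_j=0,\qquad\lambda_i\in N^*_{G_i,x}.
\]
Some $c_j$ is nonzero, because the $G_i$ are independent. By Lemma \ref{product}, there is a point $z\in X_B$ over $x$ at which all the $\lambda_i$ pull back to zero. (If $k=0$, take the unique point over $x$.) So the differentials of the functions $h_j\circ g$ are dependent at $z$.

No element of $B_{\leq F}$ lies above $H_j$. Hence, near $z$, the function $h_j\circ g$ is a reduced equation for the strict transform of $H_j$. These strict transforms pass through $z$ and do not have simple normal crossings there, a contradiction.
\end{proof}

\begin{ex}
Let $B$ be as in Example \ref{three}. By Lemma \ref{product}, the chart of $X_B$ where $u_i=v_it_i$ is the quadric cone
\[
v_1t_1+v_2t_2+v_3t_3=0.
\]
So $X_B$ is a singular, locally factorial fivefold. No example of smaller dimension exists. Indeed, dependent factors of a weak building set are also the factors of their join $J$, and the inequality $\delta_B(J)>0$ then forces at least three factors and $r(J)\geq5$.
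\end{ex}

\begin{rmk}
Corollary \ref{factor} does not extend to the conical stratifications of \cite{MP}, whose strata may have singular closures. Let $X$ be the space of $3\times2$ matrices. Blow up the origin and then the strict transform of the locus of rank at most one. The result dominates the smooth variety of pairs consisting of a matrix and a plane containing its image. This variety has one exceptional divisor over $X$, and the image of that divisor is singular. So it is not obtained from $X$ by smooth blow-ups.
\end{rmk}

\section{Bergman Fans}

In this section we prove a counterpart of Theorem \ref{main}(\ref{m3}) which does not require a realization. Let $M$ be a simple matroid on $E$ with lattice of flats $\cL$. We represent each point of $\mathbb{R}^E/\mathbb{R}\mathbf{1}$ by the unique nonnegative vector in its class which has a zero coordinate. The cones of the fan of projective space are then the proper faces of the orthant. The \emph{level sets} of a vector $v$ are the sets $\{i:v_i\geq t\}$ with $t>0$.

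For $B\in\BB(\cL)$ with $E\in B$, let $\Sigma_B$ be the Bergman fan of $M$ with respect to $B$. Its cones are spanned by the indicator vectors $\chi_G$, $G\in N$, where $N\subseteq B\setminus\{E\}$ is \emph{nested}: no antichain of two or more elements of $N$ has its join in $B$. The choice $B=\cL^+$ gives the \emph{fine} Bergman fan of \cite{AK}, whose cones correspond to chains of proper nonempty flats. A vector lies in its support exactly when all its level sets are flats.

Each $\Sigma_B$ is a unimodular fan which coarsens the fine fan \cite{FM,FS}. Each of its cones lies in a cone of the fan of projective space, since the join of a nested set is not $E$.

\begin{thm}\label{bergman}
Let $\Sigma$ be a simplicial fan which coarsens the fine Bergman fan of $M$. Suppose that each cone of $\Sigma$ lies in a cone of the fan of projective space. Then $\Sigma=\Sigma_B$ for a unique $B\in\BB(\cL)$ with $E\in B$.
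\end{thm}

\begin{proof}
Every cone of $\Sigma$ is a union of cones of the fine fan. So if it contains $v$, it contains the indicator vectors of the level sets of $v$. In particular, the rays of $\Sigma$ are spanned by indicator vectors of flats. Let $B$ consist of these flats and $E$.

If $\chi_G$ and $\chi_{G'}$ generate a cone of $\Sigma$, then that cone contains $\chi_{G\cap G'}$. This forces $G$ and $G'$ to be comparable or disjoint. As $\Sigma$ is simplicial, the same holds for any two generators of any cone.

Let $F$ be a proper nonempty flat, and let $\chi_{G_1},\ldots,\chi_{G_k}$ generate the smallest cone containing $\chi_F$. The maximal $G_i$ partition $F$, so their indicator vectors sum to $\chi_F$. By minimality of the cone, all of the $G_i$ are maximal. Now let $G\in B_{\leq F}$. Some cone contains $\chi_G$ and $\chi_F$, and its generators include $\chi_G$ and all the $\chi_{G_i}$. So $G$ is contained in one $G_i$ or is a union of several. Linear independence excludes the second case. Hence $G_1,\ldots,G_k$ are the factors of $F$ in $B$.

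Let $F'\leq F$ be any flat. A cone containing $\chi_{F'}$ and $\chi_F$ also contains $\chi_{F'}+\chi_{G_i}$, so $F'\cup G_i$ is a flat. By repetition, the union of $G_1\cup\cdots\cup G_{j-1}$ with any flat inside $G_j$ is a flat. Running through maximal chains in $G_1,\ldots,G_k$ in turn gives a chain of flats of length $\sum_ir(G_i)$ ending at $F$. So $r(F)=\sum_ir(G_i)$, and $M|F=\bigoplus_iM|G_i$. This proves that $B\in\BB(\cL)$.

Finally, every cone of $\Sigma$ is the smallest one containing some cone of the fine fan. It is therefore generated by the vectors $\chi_G$, where $G$ runs over the factors of the flats in a chain, and every chain gives such a cone. So $\Sigma$ is determined by $B$. The fan $\Sigma_B$ satisfies the same hypotheses and has the same rays. Hence $\Sigma=\Sigma_B$, and $B$ is unique because the rays determine it.
\end{proof}

\end{document}
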